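# A short proof of the phase transitions in planted $k$-factor recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaudio, Sandon, Xu and Yang determined the four phases of recovery for a $k$-factor planted in $\mathcal G(n,\lambda/n)$. The difficult part is that almost exact recovery fails when $k\lambda>1$, which they prove by constructing exponentially many long alternating cycles. We give a short, self-contained proof of their whole theorem. It suffices to find *one* long alternating cycle in a randomly thinned graph, and a depth-first search finds it. The proof also gives a lower bound of the optimal order $\varepsilon^2$ on the error at $k\lambda=1+\varepsilon$.

## 1. Introduction

Fix $k\ge1$, let $n\to\infty$ with $kn$ even, and put $N=kn/2$. We identify graphs on $[n]$ with their edge sets. A *factor* is a spanning $k$-regular subgraph.

Let $H^*$ be a uniformly random factor of $K_n$, and call its edges *red*. Every other pair is independently a *blue* edge with probability $p=\lambda/n$, where $\lambda\le n$ may depend on $n$. We observe the graph $G$ of all red and blue edges, without the colours. The error of an estimator $\hat H=\hat H(G)$, which may be any set of pairs, is
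$$\ell(\hat H)=|\hat H\triangle H^*|/N .$$

Let $Z\ge 1$ be the number of factors of $G$. They all have the same likelihood, so the posterior law $\mu_G$ of $H^*$ is uniform on them. For a factor $H$, write $b(H)=|H\setminus H^*|$. Then $H$ shares $N-b(H)$ edges with $H^*$, and $\ell(H)=2b(H)/N$.

Both impossibility results have the form
$$
\mathbb E\,\mu_G\{H: b(H)\le\theta N\}\le e^{-\Omega(n)}
\quad\text{and}\quad
\sup_{\hat H}\mathbb P\big(\ell(\hat H)\le\theta\big)\le e^{-\Omega(n)}. \tag{1}
$$

**Theorem.**

**(a)** If $\lambda=o(1)$, then with probability $1-o(1)$ the only factor of $G$ is $H^*$.

**(b)** If $k\lambda\le1+\varepsilon$ with $\varepsilon\ge0$, then with probability $1-O(1/n)$ every factor of $G$ has $b(H)\le 2\varepsilon N+2\sqrt{N\log n}+1$.

**(c)** Let $F$ be the set of edges of $G$ that meet a vertex of degree $k$. Then $F$ lies in every factor of $G$. If $\lambda=O(1)$, then with probability $1-O(1/n)$ we have $|F|\ge e^{-\lambda}N/2$, and hence $\ell(F)\le1-e^{-\lambda}/2$.

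**(d)** Fix $\varepsilon\in(0,1]$. Uniformly over $k\lambda\ge1+\varepsilon$, (1) holds with $\theta=\varepsilon^2/(1000k^3)$.

**(e)** There is a constant $\lambda_1(k)$ such that, uniformly over $\lambda\ge\lambda_1(k)$, (1) holds with $\theta=1-8/\log\lambda$.

This contains the main theorem of Gaudio, Sandon, Xu and Yang [GSXY, Theorem 1]. Indeed, taking $\varepsilon=0$ in (b) and applying Markov's inequality to the first bound in (1) gives their four phases, with probability tending to one:

| Regime | Fraction of edges shared with $H^*$, for $1-o(1)$ of the posterior mass | Minimum error | Parts |
|---|---|---|---|
| $\lambda=o(1)$ | $1$, and $\mu_G$ is a point mass | $0$ | (a) |
| $\lambda\le1/k$ | $1-o(1)$ | $o(1)$ | (b) |
| constant $\lambda>1/k$ | in $[\Omega(1),1-\Omega(1)]$ | in $[\Omega(1),1-\Omega(1)]$ | (c), (d) |
| $\lambda\to\infty$ | $o(1)$ | $1-o(1)$ | (e) |

### Previous work

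The threshold $k\lambda=1$ was conjectured by Sicuro and Zdeborová [SZ]. Ding, Wu, Xu and Yang [DWXY] proved it for matchings, and [GSXY] extended their method to all $k$. This is the only proof of the threshold that I know. The more recent general results of Hou and Liu [HL] locate thresholds up to a factor $1\pm o(1)$ in $\log(1/p)$, so they do not distinguish constant values of $\lambda$.

The proof in [GSXY] has the following stages:

1. Reserve a linear number of red edges.
2. Grow linearly many two-sided trees and couple them to branching processes.
3. Link the trees by five-edge paths through the reserved edges, avoiding collisions.
4. Apply a cycle-counting lemma from [DWXY] to an auxiliary random bipartite graph.

For $\lambda\to\infty$, [GSXY] use a separate argument. It combines a change of measure from [MNSSZ] with the asymptotic enumeration of regular graphs.

### What is new

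- **A short proof of (d).** The four stages above are replaced by one depth-first search and one union bound. There are no reserved edges, branching processes, sprinkling or cycle-counting lemmas.
- **The same method proves (e).** It gives the rate $1-O(1/\log\lambda)$ of [GSXY] without enumerating regular graphs.
- **The critical exponent.** The order $\varepsilon^2$ in (d) is optimal (Section 6). For bipartite matchings, [DWXY, Remark 2] placed the minimum error between $\Omega(\varepsilon^8)$ and $O(\varepsilon)$, and asked for the order of the transition. We answer that question in the present model, for every $k$.

The use of depth-first search follows Krivelevich and Sudakov [KS]. The observation that survival under random thinning forces many copies is familiar from the study of robust graph properties [S, §4.1]. The easy arguments of Section 2 are those of [DWXY, GSXY], and are proved again for completeness.

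The only concentration results we use are Chebyshev's inequality and the Chernoff bound $\mathbb P(X\le(1-a)\mathbb EX)\le e^{-a^2\mathbb EX/2}$, for binomial $X$ and $0<a<1$. Throughout, $n$ is sufficiently large.

## 2. The easy parts

**The first bound in (1) implies the second.** We may assume that $\hat H$ is deterministic. Draw $\tilde H$ from $\mu_G$, so that $\tilde H$ and $H^*$ are independent and identically distributed given $G$. If both are within Hamming distance $\theta N$ of $\hat H$, then $2b(\tilde H)=|\tilde H\triangle H^*|\le2\theta N$. Hence
$$
\mathbb P(\ell(\hat H)\le\theta)^2
\le\mathbb E\big[\mathbb P(\ell(\hat H)\le\theta\mid G)^2\big]
\le\mathbb E\,\mu_G\{H:b(H)\le\theta N\}.
$$

It remains to prove (a)–(c) and the first bound in (1). **From here through Section 5, $H^*$ is an arbitrary fixed factor.**

**First moment.** Let $Z_t$ count the factors of $G$ with $b(H)=t$. Each arises from $H^*$ by deleting $t$ edges and pairing up their $2t$ ends anew, and the $t$ new pairs must be blue. Since $(2t-1)!!\le2^tt!$,
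$$
\mathbb EZ_t\le\binom Nt2^tt!\,p^t
=(k\lambda)^t\prod_{i=0}^{t-1}\Big(1-\frac iN\Big)
\le(k\lambda)^te^{-t(t-1)/(2N)}. \tag{2}
$$

**Proof of (a).** By (2), $\mathbb P(Z>1)\le\sum_{t\ge1}(k\lambda)^t=o(1)$. ∎

**Proof of (b).** For $t\ge2\varepsilon N+2\sqrt{N\log n}+1$, (2) gives
$$\mathbb EZ_t\le e^{-t(t-1-2\varepsilon N)/(2N)}\le n^{-2}.$$
Sum over these $t\le N$. ∎

**Proof of (c).** A factor must use all edges at a vertex of degree $k$. The number $X$ of such vertices is the number of vertices with no blue edge, so $\mathbb EX=n(1-p)^{n-1-k}\sim e^{-\lambda}n$. The indicators for two distinct vertices have covariance at most $p$, so $\operatorname{Var}X\le(1+\lambda)n$. By Chebyshev's inequality, $X\ge e^{-\lambda}n/2$ with probability $1-O(1/n)$. Finally, $|F|\ge kX/2$. ∎

## 3. Thinning

Form $G'$ from $G$ by keeping all red edges and keeping each blue edge independently with probability $q$. Then $G'$ follows the same model, with $q\lambda$ in place of $\lambda$.

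Let $\mathcal B$ be the set of factors of $G$ with $b(H)\le\theta N$. The ratio $\mu_G(\mathcal B)=|\mathcal B|/Z$ is at most $1$ and is determined by $G$. So for any event $A$ concerning $G'$,
$$
\mathbb E\,\mu_G(\mathcal B)\le\mathbb P(A^c)+\mathbb E\left[\frac{|\mathcal B|\;\mathbb P(A\mid G)}{Z}\right]. \tag{3}
$$
In both applications, a sum over the factors of $G$ bounds the numerator by a multiple of $Z$. The unknown $Z$ then cancels.

## 4. The threshold: proof of (d)

**Lemma.** Fix $\eta\in(0,1)$ and let $k\lambda=(1-\eta)^{-3}$. With probability $1-e^{-\Omega(n)}$, the graph $G$ has a factor with at least $\eta^2n/(5k^2)$ blue edges.

**Proof.** We find a long cycle whose edges alternate between red and blue.

The *star* of a vertex $w$ consists of $w$ and its $k$ red neighbours, which we call its *tips*. We maintain a stack, initially empty. To *open* $w$ is to push its $k$ tips onto the stack. A vertex is *free* if its star is disjoint from the stars of all vertices opened so far.

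Repeat the following step until $s=\lfloor\eta n/(k^2+1)\rfloor$ vertices have been opened, always choosing the least eligible vertex.

> If the stack is empty, open a free vertex. Otherwise let $u$ be its top entry. If there is a free $w$ such that $uw$ has not been tested, test whether $uw$ is blue, and open $w$ if it is. If there is no such $w$, pop $u$.

The opened stars are disjoint. Opening $w$ can take freedom only from vertices within red distance two of $w$, and there are at most $k^2+1$ of these. So at least $(1-\eta)n$ vertices are free at all times.

*Many tips stay on the stack.* No tested pair $uw$ is red, because $u$ lies in an opened star and $w$ is free. No pair is tested twice. The test results are therefore an initial segment of a sequence of independent Bernoulli($p$) trials, and this segment contains fewer than $s$ successes. By the Chernoff bound, with probability $1-e^{-\Omega(n)}$ there are at most $s/((1-\eta)p)$ tests. Assume this holds.

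Before a tip is popped, it makes at least $(1-\eta)n$ tests from the top of the stack, since it must test every vertex that is still free. The number of popped tips is thus at most
$$\frac{s}{(1-\eta)^2\lambda}=(1-\eta)ks .$$
Of the $ks$ tips pushed, at least $\eta ks$ remain. They belong to at least $\eta s$ different stars.

*The stack gives a path.* Let $w_1,\dots,w_L$, with $L\ge\eta s$, be the opened vertices that still have a tip on the stack, in order of opening. Let $u_i$ be the highest remaining tip of $w_i$. The part of the stack below the tips of $w_{i+1}$ has not changed since they were pushed. So $u_i$ was on top when $w_{i+1}$ was opened, which means that $u_iw_{i+1}$ is blue. Hence
$$w_1u_1w_2u_2\cdots w_Lu_L$$
is an alternating path.

*The path closes.* Put $h=\lfloor\eta s/2\rfloor$ and consider the pairs $w_iu_j$ with $j\ge i+h$. There are at least $h^2/2$ of them. None is red, because the stars are disjoint. None has been tested, because $w_i$ was never on the stack and ceased to be free before $u_j$ was pushed.

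Given the history of the search, these pairs are therefore independently blue with probability $p$. At least one is blue, except with probability at most $e^{-ph^2/2}=e^{-\Omega(n)}$. It closes an alternating cycle $C$ with at least $h+1\ge\eta s/2\ge\eta^2n/(5k^2)$ blue edges. Then $H^*\triangle C$ is the required factor. ∎

**Proof of (d).** Set $\eta=\varepsilon/10$. We have $(1-\eta)^{-6}\le1+\varepsilon$, since the left side is convex in $\varepsilon$ and the inequality holds at $\varepsilon=0$ and $\varepsilon=1$. Thin with
$$q=\frac{(1-\eta)^{-3}}{k\lambda}\le(k\lambda)^{-1/2}.$$

Let $A$ be the event that $G'$ has a factor with at least $\eta^2n/(5k^2)=4\theta N$ blue edges. The Lemma, applied to $G'$, gives $\mathbb P(A^c)\le e^{-\Omega(n)}$.

Given $G$, a factor $H$ of $G$ lies in $G'$ with probability $q^{b(H)}$. A union bound gives
$$\mathbb P(A\mid G)\le Zq^{4\theta N}\le Z(k\lambda)^{-2\theta N}.$$
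By (2), $\mathbb E|\mathcal B|\le(N+1)(k\lambda)^{\theta N}$. Now (3) yields
$$
\mathbb E\,\mu_G(\mathcal B)\le e^{-\Omega(n)}+(N+1)(k\lambda)^{-\theta N}\le e^{-\Omega(n)}.
$$
Since $k\lambda\ge1+\varepsilon$, the constants depend only on $k$ and $\varepsilon$. ∎

## 5. Large $\lambda$: proof of (e)

Put $\delta=4/\log\lambda$, so that $\mathcal B$ is the set of factors of $G$ with at least $2\delta N$ red edges. Note that $\delta n\ge4n/\log n$. Thin with $q=\lambda^{-1/2}$, so that $q^\delta=e^{-2}$.

Let $A$ be the event that any two disjoint sets of at least $\delta n/10$ vertices are joined by more than $N$ kept blue edges. For two given such sets, the number of these edges is binomial with mean at least
$$\big((\delta n/10)^2-N\big)\frac{\sqrt\lambda}{n}\ge\frac{\delta^2\sqrt\lambda}{200}\,n\ge24kn,$$
provided $\lambda_1(k)$ is large enough. The Chernoff bound and a union bound give $\mathbb P(A^c)\le3^ne^{-3n}\le e^{-n}$.

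**Claim.** Suppose $A$ holds and $H$ is a factor of $G$ with more than $\delta N$ red edges. Then we can obtain another factor by replacing a nonempty set of red edges of $H$ with kept blue edges.

*Proof.* Choose greedily a matching $x_1y_1,\dots,x_my_m$ of red edges of $H$, with $m\ge\delta N/(2k)=\delta n/4$. Draw an arc $i\to j$ whenever $x_iy_j$ is a kept blue edge outside $H$.

Suppose this digraph is acyclic, and relabel so that every arc $i\to j$ has $i<j$. Then every kept blue edge between $\{x_i:i>m/2\}$ and $\{y_j:j\le m/2\}$ lies in $H$. Both sets have at least $\delta n/10$ vertices and $|H|=N$, which contradicts $A$.

So there is a directed cycle. For each of its arcs $i\to j$, replace $x_iy_i$ by $x_iy_j$. All degrees are preserved. ∎

Call a pair $(H,H')$ of factors of $G$ *admissible* if $H\subseteq H'\cup H^*$ and $H'\setminus H$ consists of at least $\delta N$ blue edges. Say that it *survives* if all edges of $H'\setminus H$ are kept.

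Since $|H'\cup H^*|\le2N$, there are at most $4^NZ$ admissible pairs. Given $G$, each survives with probability at most $q^{\delta N}=e^{-2N}$.

On the event $A$, start from any $H\in\mathcal B$ and apply the Claim until at most $\delta N$ red edges remain. This produces a surviving admissible pair $(H,H')$. So on $A$ at least $|\mathcal B|$ pairs survive. Taking expectations given $G$,
$$|\mathcal B|\;\mathbb P(A\mid G)\le4^NZe^{-2N}.$$
By (3), $\mathbb E\,\mu_G(\mathcal B)\le e^{-n}+(4/e^2)^N\le e^{-\Omega(n)}$. This proves (e) and completes the proof of the Theorem. ∎

## 6. The critical exponent

Let $R_n=\inf_{\hat H}\mathbb E\,\ell(\hat H)$, with $H^*$ again uniformly random. The upper bound below is the only place where we rely on a result of [GSXY]. It plays no part in the proof of the Theorem.

**Corollary.** If $k\lambda=1+\varepsilon$ with $\varepsilon\in(0,1]$ fixed, then
$$\frac{\varepsilon^2}{1000k^3}\le\liminf_{n\to\infty}R_n\le\limsup_{n\to\infty}R_n\le\frac{4\varepsilon^2}{k^2}.$$

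**Proof.** The lower bound follows from (d).

For the upper bound, [GSXY, §2.2] prove that the expected error of their iterative pruning estimator tends to $(1-\rho)^2$, where $\rho\in(0,1)$ solves $\rho=\exp(-\lambda(1-\rho^k))$. With $y=-k\log\rho>0$, this equation gives
$$1+\varepsilon=\frac{y}{1-e^{-y}}=\frac y2+\frac y2\coth\frac y2\ge\frac y2+1 .$$
Hence $1-\rho\le y/k\le2\varepsilon/k$. ∎

So for each fixed $k$, the minimum error just above the threshold is $\Theta(\varepsilon^2)$, and linear-time pruning is optimal there up to a constant factor.
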